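\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\loc{{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Ballistic dispersion for gKdV]{Ballistic dispersion for the defocusing generalised Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q53}

\begin{abstract}
For the defocusing equation $u_t+u_{xxx}=(|u|^{p-1}u)_x$ with $p\geq\sqrt3$, Tao showed that the centre of energy travels left faster than the centre of mass, and deduced that the spatial width of a solution is unbounded in time. We prove that for every $p>1$ the width grows linearly in time, which is the optimal rate. We also show that the exponent $\sqrt3$ is sharp for Tao's monotonicity formula, although for smaller $p$ the formula is restored at large times. The low powers are reached by an interaction Morawetz estimate whose weight solves a nonlinear elliptic equation.
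\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the defocusing generalised Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\partial_t u+\partial_{xxx}u=\partial_x(|u|^{p-1}u),\qquad p>1,
\end{equation}
on the line. The densities of mass and energy and their currents\footnote{The factor $p$ in the middle term of $k$ is missing from the displayed definition in the arXiv version of \cite{tao}, but is present in the computations there.} are
\begin{align*}
\rho&:=u^2, & j&:=3u_x^2+\tfrac{2p}{p+1}|u|^{p+1},\\
e&:=\tfrac12u_x^2+\tfrac1{p+1}|u|^{p+1}, & k&:=\tfrac32u_{xx}^2+2p|u|^{p-1}u_x^2+\tfrac12|u|^{2p}.
\end{align*}
For smooth solutions they are related by
\begin{equation}\label{laws}
\rho_t+\rho_{xxx}=j_x,\qquad e_t+e_{xxx}=k_x,
\end{equation}
so the mass $M(u):=\int\rho\,dx$ and energy $E(u):=\int e\,dx$ are formally conserved. The centres $\langle x\rangle_M:=M(u)^{-1}\int x\rho\,dx$ and $\langle x\rangle_E:=E(u)^{-1}\int xe\,dx$ then obey
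\begin{equation}\label{centres}
\partial_t\big(\langle x\rangle_M-\langle x\rangle_E\big)=\frac{\Delta(u)}{M(u)E(u)},\qquad
\Delta(u):=M(u)\int_\R k\,dx-E(u)\int_\R j\,dx.
\end{equation}

Tao \cite{tao} proved that if $p\geq\sqrt3$, then every non-zero global Schwartz solution obeys the \emph{monotonicity formula} $\Delta(u(t))>0$ and the \emph{dispersion estimate}
\begin{equation}\label{taodisp}
\sup_{t}\int_\R|x-x(t)|\,(\rho+e)(t,x)\,dx=\infty
\end{equation}
for every function $x(t)$. He remarked that the argument gives growth like some positive power of the time, and he regarded the restriction on $p$ as a by-product of the proof. We shall find the exact growth rate in \eqref{taodisp} for all $p>1$, and the exact range of $p$ for the monotonicity formula.

\subsection{The dispersion estimate}

Kwon and Shao \cite{ks} used the monotonicity formula to show that the variance of the mass density alone is unbounded. Steinerberger \cite{st} made this quantitative: with
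$$I(t):=\iint(x-y)^2\rho(t,x)\rho(t,y)\,dxdy,$$
he showed that $|\{t>0:I(t)\leq z\}|\lesssim_u z^{p/2}$, and that $I$ is convex when $p=3$. Both papers treat Schwartz solutions with $p\geq\sqrt3$. For odd integers $p\geq5$ much more is known: localised forms of Tao's formula led to scattering, in the work of Dodson \cite{dodson} for $p=5$ and of Farah, Linares, Pastor and Visciglia \cite{flpv} for $p\geq 7$. Our argument does not pass through scattering, which is not expected for $p\leq3$.

Since the nonlinearity is in general not smooth, we use a class of solutions that exist for all $H^1$ data and all $p>1$. We only consider $t\geq0$; negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$.

\begin{definition}
A \emph{weak solution} is a distributional solution $u:[0,\infty)\times\R\to\R$ of \eqref{gkdv} which is bounded in time with values in $H^1$, is continuous in time with values in $H^1_\loc$, has $u_{xx}\in L^2_\loc([0,\infty)\times\R)$, and obeys
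\begin{equation}\label{inflow}
\lim_{y\to+\infty}\int_0^T\int_y^{y+1}u_{xx}^2\,dxdt=0\quad\text{for every }T>0.
\end{equation}
We write $M:=M(u(0))$ and $E:=E(u(0))$.
\end{definition}

Condition \eqref{inflow} says that no energy enters from $x=+\infty$. A weak solution has constant mass and non-increasing energy (Lemma \ref{cons}). Global Schwartz solutions, and more generally global solutions in $C^0_tH^2_x$, are weak solutions with constant energy. So are the $H^1$ solutions of Kenig, Ponce and Vega \cite{kpv} for odd integers $p$. Our main result is the following.

\begin{theorem}[Ballistic dispersion]\label{main}
Let $p>1$, and let $u$ be a weak solution with $u(0)\neq0$ and $\int|x|u(0,x)^2\,dx<\infty$. Then there is $c>0$ such that
\begin{equation}\label{noconc}
\sup_{x_0\in\R}\int_{|x-x_0|\leq ct}(\rho+e)(t,x)\,dx\leq M+E-c
\end{equation}
for all sufficiently large $t$. If $u$ has constant energy, then there are $c,C>0$ such that
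\begin{equation}\label{linear}
c(1+t)\leq\inf_{x_0\in\R}\int_\R|x-x_0|\,\rho(t,x)\,dx\leq C(1+t)\quad\text{for all }t\geq0.
\end{equation}
\end{theorem}

Thus \eqref{taodisp} holds for all $p>1$, with the mass density alone, and with the optimal rate at every time. By Cauchy--Schwarz, \eqref{linear} gives $I(t)\gtrsim_u(1+t)^2$, which improves the exponent $p/2$ in \cite{st} to $1/2$.

\begin{remark}
The constants depend on $u$, and not just on $M$ and $E$. The moment hypothesis is needed for the quantity in \eqref{linear} to be finite. Constancy of the energy holds for the solutions considered in \cite{tao}, \cite{ks}, \cite{st}, but we do not prove it for arbitrary weak solutions. (See \cite{lmp} for the difficulties of the Cauchy problem when $p<2$.) The estimate \eqref{noconc} does not require it. Neither does \eqref{taodisp}, which we obtain for every non-zero weak solution in Remark \ref{allweak}.
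\end{remark}

\subsection{The monotonicity formula}

It turns out that the low powers cannot be reached by improving the algebra in \cite{tao}.

\begin{theorem}[Range of the monotonicity formula]\label{range}
Let $1<p<\sqrt3$.
\begin{itemize}
\item[(i)] There is $w\in C_c^\infty(\R)$ with $\Delta(w)<0$. If $p>5/3$, there are a weak solution with $u(0)=w$ and a time $T>0$ such that $u\in L^\infty([0,T];H^2)$, $xu\in L^\infty([0,T];L^2)$, and $\langle x\rangle_E-\langle x\rangle_M$ is strictly increasing on $[0,T]$.
\item[(ii)] If $u$ is a non-zero weak solution with constant energy, then $\Delta(u(t))>0$ for all sufficiently large $t$ at which $u(t)\in H^2$.
\end{itemize}
\end{theorem}

The example in (i) consists of a wide plateau and, away from it, a much longer oscillating wave of small amplitude. The plateau has less energy per unit mass than the wave, yet travels faster. This suggests comparing mass and energy only at nearby points, where ``nearby'' should refer to the length $|u|^{-(p-1)/2}$ at which dispersion and nonlinearity balance. Carrying this out gives the following scale-invariant bound, which is the substitute for the monotonicity formula in the proof of Theorem \ref{main}.

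\begin{theorem}[Interaction Morawetz estimate]\label{morawetz}
Let $1<p\leq2$. Every weak solution obeys
$$\int_0^\infty\int_\R|u(t,x)|^{2p+2}\,dxdt\leq\frac{C}{(p-1)^2}\,ME$$
with an absolute constant $C$, and $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

Several ingredients have antecedents. Interaction Morawetz estimates originate in \cite{ckstt}, and interaction versions of Tao's formula are used in \cite{dodson}, \cite{flpv}. Weights depending nonlinearly on the cumulative mass appear in the recent proof by Zhang, Liu and Li \cite{zll} of the focusing case of the scattering conjecture of \cite{tao}. What is new in Theorem \ref{morawetz} is the choice of an averaging length that varies with the solution, through the elliptic equation \eqref{ell} below. The functional in Section \ref{disp-sec} is modelled on the propagation observables of Graf \cite{graf} and Derezi\'nski \cite{der} in many-body scattering. There we compare $j$ with $6e$, as is done in \cite{ks}, \cite{st}.

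\section{Notation and basic estimates}

We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\leq CY$. The constant may depend on $p$, $M$, $E$ unless we say otherwise. Primes denote derivatives in the space variable, or derivatives of a function of one variable. Put $f(u):=|u|^{p-1}u$ and
$$\eta:=\frac{p-1}{p+1},\quad K:=u_x^2,\quad P:=|u|^{p+1},\quad V:=|u|^{p-1},\quad A:=-u_{xx},\quad B:=f(u).$$
Then $uA=K-\frac12\rho''$, $uB=P$, $B^2=VP$, and
\begin{equation}\label{ejk}
e=\tfrac12K+\tfrac{1-\eta}2P,\qquad j=3K+(1+\eta)P,\qquad k=\tfrac32A^2+2pVK+\tfrac12B^2.
\end{equation}
Note that $2-\eta\leq\sqrt3$ exactly when $p\geq\sqrt3$.

\begin{lemma}[Conservation laws]\label{cons}
Let $u$ be a weak solution, and let $\phi$ be a bounded Lipschitz function on $[t_1,t_2]\times\R$ with $\phi_{xxx}$ bounded. Then
\begin{equation}\label{mlaw}
\int\phi\rho\,dx\Big|_{t_1}^{t_2}+\iint\phi_xj\,dxdt=\iint(\phi_t+\phi_{xxx})\rho\,dxdt.
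\end{equation}
If $\phi\geq0$ and $\phi_x\geq0$, then
\begin{equation}\label{elaw}
\int\phi e\,dx\Big|_{t_1}^{t_2}+\iint\phi_xk\,dxdt\leq\iint(\phi_t+\phi_{xxx})e\,dxdt.
\end{equation}
If $u$ has constant energy and $\phi_x$ has compact support, then \eqref{elaw} holds with equality and without sign conditions.
\end{lemma}

\begin{proof}
A spatial mollification $u_\epsilon$ of $u$ solves \eqref{gkdv} with an additional forcing term $d_x$, where $d:=(f(u))_\epsilon-f(u_\epsilon)$. As $f\in C^1$, we have $d_x\to0$ in $L^2_\loc$. The forcing adds $2u_\epsilon d_x$ to the first law in \eqref{laws}, and $(u_\epsilon'd_x)_x+(f(u_\epsilon)-u_\epsilon'')d_x$ to the second. Both tend to zero in distributions, so $u$ obeys \eqref{laws}. Mollifying $\phi$, we obtain \eqref{mlaw} and equality in \eqref{elaw} whenever $\phi$ has compact support.

In general, replace $\phi$ by $\chi_n\phi$, where $\chi_n$ rises from $0$ to $1$ on $[-n-1,-n]$, equals $1$ on $[-n,n]$, and falls to $0$ on $[n,n+1]$, with uniformly bounded derivatives. By dominated convergence and \eqref{inflow}, all terms containing derivatives of $\chi_n$ tend to zero, except possibly $\iint_{x<0}\chi_n'\phi k$ on the left of \eqref{elaw}. This term is non-negative if $\phi\geq0$. When $\phi=1$ it converges to $E(u(t_1))-E(u(t_2))$, so for constant energy it tends to zero for every bounded $\phi$.
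\end{proof}

Taking $\phi=1$ shows that the mass is constant and the energy is non-increasing. In particular $\|u(t)\|_{H^1}+\|u(t)\|_{L^\infty}\lesssim1$. Applying \eqref{mlaw} to truncations of $(1+x^2)^{1/2}$ gives
\begin{equation}\label{upper}
\int|x|\rho(t,x)\,dx\leq\int|x|\rho(0,x)\,dx+O(1+t).
\end{equation}
When the right side is finite, another truncation shows that \eqref{mlaw} also holds for unbounded Lipschitz $\phi$ with $\phi_{xxx}$ bounded.

The next lemma is the classical compactness construction of Kato \cite{kato}; see also \cite{gtv}.

\begin{lemma}[Existence]\label{exist}
For every $p>1$ and $u_0\in H^1$ there is a weak solution with $u(0)=u_0$.
\end{lemma}

\begin{proof}
Replace $f$ by the smooth increasing function
$$f_n(u):=\big((u^2+1/n)^{(p-1)/2}-n^{-(p-1)/2}\big)u,$$
and $u_0$ by Schwartz data converging to it in $H^1$. By \cite{kato}, the equation with a smooth increasing nonlinearity has a global Schwartz solution $u_n$ for Schwartz data. The $u_n$ are uniformly bounded in $H^1$. They obey \eqref{laws} with an energy density $e_n\geq0$ and current $k_n=\frac32(u_n'')^2+2f_n'(u_n)(u_n')^2+\frac12f_n(u_n)^2$. The function $\sigma(x):=(1+\exp(-x))^{-1}$ has $\sigma'''\leq\sigma'$, so testing against $\sigma(x-y-t)$ gives
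$$\int_0^T\int_y^{y+1}(u_n'')^2\,dxdt\leq C_T\int\sigma(x-y)e_n(0,x)\,dx.$$
A subsequence converges locally uniformly to a solution $u\in L^\infty_tH^1_x$ which inherits this bound, and hence obeys \eqref{inflow}. Finally, for $\chi\in C_c^\infty(\R)$ the function $g=\chi u_x$ lies in $L^2_tH^1_x$, and $g_t+g_{xxx}\in L^2_tH^{-1}_x$, locally in time. So $\exp(t\partial_x^3)g$ is in $L^2_tH^1_x$ with time derivative in $L^2_tH^{-1}_x$, and is therefore continuous in $L^2$.
\end{proof}

\section{Proof of the interaction Morawetz estimate}

In this section $u$ is a non-zero weak solution. We shall apply \eqref{elaw} to a smoothed version of the cumulative mass $\int_{-\infty}^x\rho$.

\subsection{An identity}

Fix a time. Let $D$ be a $C^1$ function on $\R$, bounded below by a positive constant, with $\sqrt D$ Lipschitz. Let $\cH\subset H^1$ be the Hilbert space with norm
$$\|h\|^2:=\int h^2+D(h')^2\,dx.$$
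Since $\sqrt D$ grows at most linearly, $C_c^\infty$ is dense in $\cH$. The operator $\cL:=1-\partial_xD\partial_x$ thus has a symmetric inverse $G:\cH^*\to\cH$, with $\langle g,Gg\rangle=\|Gg\|^2$. It preserves positivity, as one sees by testing against the negative part. Note that $\cH^*$ contains $L^1$, $L^2$ and $\rho''$.

Let $r:=G\rho$. For the two choices of $D$ made below, $r$ is positive and $C^2$, with $r,r',r''$ bounded and $\int r=M$. We write
$$z:=\rho/r,\qquad\tau:=\sqrt D\,r'/r.$$
For $h\in C_c^\infty$, the equation $\cL r=\rho$ gives $\|h\|^2-\int zh^2=\int(\sqrt Dh'-\tau h)^2$. Hence
\begin{equation}\label{hardy}
\int zh^2\,dx\leq\|h\|^2\qquad(h\in\cH).
\end{equation}
By duality, the symmetric form
$$[g_1,g_2]:=\int rg_1g_2\,dx-\langle ug_1,G(ug_2)\rangle$$
is well defined and positive semi-definite on $L^2(r\,dx)$. It plays the role of the Gram matrix in \cite{tao}.

\begin{lemma}\label{identity}
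Suppose that $\int rk<\infty$, and set
$$F:=\int(rk-r''e)\,dx-\langle e,G(j-\rho'')\rangle.$$
Then
\begin{equation}\label{AB}
[A,B]=p\int rVK\,dx-\langle K,GP\rangle+\tfrac12\langle P,G\rho''\rangle-\tfrac{1-\eta}2\langle P,r''\rangle
\end{equation}
and
\begin{equation}\label{F}
\begin{split}
F={}&\tfrac32[A,A]+2[A,B]+\tfrac12[B,B]+\tfrac38\langle\rho'',G\rho''\rangle+\tfrac{\eta^2}2\langle P,GP\rangle\\
&+\big\langle K,\eta GP-G\rho''-\tfrac12r''\big\rangle+\big\langle P,\tfrac{1-\eta}2r''-\tfrac{1+\eta}2G\rho''\big\rangle.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int rAB=p\int rVK-\frac{1-\eta}2\int r''P$. Together with $uA=K-\frac12\rho''$ this proves \eqref{AB}. The same relation gives
$$\int rA^2-\langle K,GK\rangle=[A,A]-\langle K,G\rho''\rangle+\tfrac14\langle\rho'',G\rho''\rangle.$$
By \eqref{ejk},
\begin{align*}
F={}&\tfrac32\Big(\int rA^2-\langle K,GK\rangle\Big)+2p\int rVK-(2-\eta)\langle K,GP\rangle\\
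&+\tfrac12[B,B]+\tfrac{\eta^2}2\langle P,GP\rangle+\big\langle\tfrac12K+\tfrac{1-\eta}2P,G\rho''-r''\big\rangle.
\end{align*}
Substituting for $\int rA^2$ and $\int rVK$ yields \eqref{F}.
\end{proof}

Now let time vary, and put $\psi(t,x):=\int_{-\infty}^xr(t,y)\,dy$, so that $0\leq\psi\leq M$. For both choices of $D$ we shall check that $\psi$ is Lipschitz and that
\begin{equation}\label{psit}
\psi_t=G(j-\rho'')\quad\text{for almost every }t.
\end{equation}
Then \eqref{elaw} with $\phi=\psi$ shows that $\int rk<\infty$ for almost every $t$, and that
\begin{equation}\label{Fbound}
\int_0^TF\,dt\leq ME\qquad\text{for all }T>0.
\end{equation}
We shall use that the cumulative mass $m(t,x):=\int_{-\infty}^x\rho(t,y)\,dy$ obeys $m_t=j-\rho''$, by \eqref{mlaw}.

\subsection{The adapted weight}

Suppose $1<p\leq2$, and set
$$q:=\frac{p-1}2\in\big(0,\tfrac12\big],\qquad\kappa:=\frac\eta3,\qquad\Gamma(r):=\frac{r^{1-q}}{\kappa(1-q)}.$$
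Thus $\eta=q/(1+q)$ and $P=\rho^{1+q}$. We define $r$ and $D$ together by
\begin{equation}\label{ell}
r-(\Gamma(r))''=\rho,\qquad D:=\Gamma'(r)=\kappa^{-1}r^{-q}.
\end{equation}
Equations of this type are studied in \cite{bbc}; we prove what we need.

\begin{lemma}\label{weight}
At each time, \eqref{ell} has a positive $C^2$ solution with $r\leq\|\rho\|_{L^\infty}$, $\int r=M$, $r(\pm\infty)=0$ and $\tau^2\leq\frac43$. The conditions imposed above on $D$ and $r$ hold, and so does \eqref{psit}. Moreover, if $0\leq g\in L^1$ and $U=Gg$, then
\begin{equation}\label{harnack}
\sqrt D\,|U'|\leq\tfrac2{\sqrt3}\,U.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be the odd extension of $\Gamma^{-1}$, a $C^1$ increasing function. Solve $-\gamma''+\beta(\gamma)=\rho$ on $[-n,n]$ with zero boundary values by minimising the associated convex functional. The maximum principle gives $0\leq\beta(\gamma)\leq\|\rho\|_{L^\infty}$, and integration gives $\int\beta(\gamma)\leq M$. Passing to a limit, we obtain a bounded solution $\gamma\geq0$ on $\R$ with $r:=\beta(\gamma)\in L^1$ and $\gamma''\in L^1\cap L^\infty$. It follows that $\gamma'$ and $\gamma$ vanish at infinity, and so $\int r=M$. Since $\gamma''\leq C\gamma$, the strong maximum principle gives $\gamma>0$.

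The function $\frac12(\gamma')^2-\int_0^\gamma\beta$ has derivative $-\rho\gamma'$. On each component of $\{\gamma'>0\}$ it is therefore non-increasing, and it is non-positive at the left end. A symmetric argument applies on $\{\gamma'<0\}$. Hence
$$\tfrac12(Dr')^2\leq\int_0^\gamma\beta=\frac{r^2D}{2-q},$$
that is, $\tau^2\leq2/(2-q)\leq4/3$. In particular $(\sqrt D)'=-q\tau/2$ is bounded, $r\in\cH$, and $r=G\rho$. Whenever $\cL U=g$, we have
\begin{equation}\label{second}
U''=\kappa r^q\big(U-g+q\tau\sqrt D\,U'\big).
\end{equation}
Taking $U=r$ shows that $r''$ is bounded, as is $r'$.

To prove \eqref{harnack}, let $\lambda=2/\sqrt3$ and $N:=\lambda U-\sqrt DU'\in L^2$. Since $\lambda(\lambda-q\tau/2)\geq\lambda^2(1-q/2)\geq1$, we have
$$\sqrt D\,N'=(\lambda-\tfrac12q\tau)(\lambda U-N)-U+g\geq-(\lambda-\tfrac12q\tau)N.$$
So $N$ is increasing wherever it is negative. If $N(x_0)<0$, then $N\leq N(x_0)$ on $(-\infty,x_0)$, which is impossible in $L^2$. Thus $N\geq0$, and the other half of \eqref{harnack} follows by reflection.

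It remains to prove \eqref{psit}. Integrating \eqref{ell} gives $\psi-(\Gamma(r))'=m$. Let $\delta$ denote the difference between times $t_1$ and $t$. Then
\begin{equation}\label{diff}
\delta\psi-(\bar D\,\delta\psi')'=\delta m,\qquad\bar D:=\int_0^1\Gamma'\big(\theta r(t_1)+(1-\theta)r(t)\big)\,d\theta\gtrsim1.
\end{equation}
Here $\delta m=g_1+g_2'$ with $\|g_1\|_{L^1}+\|g_2\|_{L^2}\lesssim|t_1-t|$. Multiply \eqref{diff} by $\delta\psi$ and by a cutoff at scale $n$, and integrate. The cutoff errors tend to zero as $n\to\infty$, because $\delta\psi$ is bounded, $\bar D\delta\psi'=\delta\Gamma(r)$ vanishes at infinity, and $g_2\in L^2$. Therefore
$$\int(\delta\psi)^2+\bar D(\delta\psi')^2\,dx\lesssim|t_1-t|\big(\|\delta\psi\|_{L^\infty}+\|\delta\psi'\|_{L^2}\big)<\infty.$$
By Sobolev embedding the left side is $O(|t_1-t|^2)$. So $t\mapsto\psi(t)-\psi(0)$ is Lipschitz into $H^1$, and hence differentiable almost everywhere. As $t_1\to t$ we have $r(t_1)\to r(t)$ in $L^2$, and therefore uniformly, since the $r(t_1)$ are uniformly Lipschitz. Thus $\bar D\to D$ locally uniformly. Dividing \eqref{diff} by $t_1-t$, we find for almost every $t$ that $\cL\psi_t=j-\rho''$, with $\psi_t\in\cH$ by lower semicontinuity. This is \eqref{psit}.
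\end{proof}

The positivity of $F$ will be reduced to the following elementary inequality.

\begin{lemma}\label{algebra}
Let $0<q\leq\frac12$, $p=1+2q$, $z\geq0$ and $0\leq\tau^2\leq\frac43$. Put $b:=1+2q+4q^2$, $\ell:=(z^q-1)/q$, and
\begin{align*}
\Phi_0&:=3z^p+2z^{2+q}-bz\ell^2+z(\ell-2)-\tfrac13z^2+2p(1-z),\\
\Phi_1&:=2p^2-b+z^{1+q}-p(1+q)z-\tfrac13q^2z^2.
\end{align*}
Then $\Phi_0+\tau^2\Phi_1\geq z^2/25$.
\end{lemma}

\begin{proof}
Observe that $2p^2-b=1+6q+4q^2$ and $p(1+q)=1+3q+2q^2$. By continuity we may take $z>0$.

Suppose first that $z\leq1$. Then $\Phi_1\geq0$. Also $0\geq\ell\geq\log z\geq-(1-z)/\sqrt z$, so $z\ell^2\leq(1-z)^2$ and $z\ell\geq-\frac12(1-z^2)$. As $2p\geq b+1$ and $b\geq1$,
$$-bz\ell^2+z\ell+2p(1-z)\geq bz(1-z)+\tfrac12(1-z)^2\geq\tfrac12(1-z^2).$$
Using $z^p\geq z^2$, we conclude that
$$\Phi_0\geq\tfrac{13}6z^2-2z+\tfrac12=\tfrac16z^2+2(z-\tfrac12)^2.$$

Now suppose that $z\geq1$, so that $\ell\geq\log z\geq1-1/z$. The quantity $z^{-q/2}\ell=\frac2q\sinh(\frac q2\log z)$ increases with $q$. Comparing with $q=\frac12$, and using $(y-1)^2\leq\frac4{27}y^3$ for $y=\sqrt z\geq1$, we get
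$$(1+q)^2\ell^2\leq\tfrac94z^q\,\frac{4(\sqrt z-1)^2}{\sqrt z}\leq\tfrac43z^{1+q}.$$
Since $z^q=1+q\ell$ and $b=(1+q)^2+3q^2$,
\begin{align*}
\Phi_0/z&=1+\ell+6q\ell+2z^{1+q}-(1+q)^2\ell^2-\tfrac13z-(2+4q)(1-1/z)\\
&\geq2q\ell+\tfrac23z(1+q\ell)-\tfrac13z.
\end{align*}
Similarly,
$$\Phi_1/z\geq q\ell-(3q+2q^2)(1-1/z)-\tfrac1{12}z\geq-3q\ell-\tfrac1{12}z.$$
Hence
$$(\Phi_0+\tau^2\Phi_1)/z\geq\tfrac29z+\tfrac23q\ell(z-3).$$
This suffices for $z\geq3$. For $1\leq z\leq3$ we use $q\ell\leq\frac12(z-1)$ to bound the right side below by $\frac19(3z^2-10z+9)\geq\frac19(6\sqrt3-10)z\geq z/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morawetz}]
We use the weight \eqref{ell}, and fix a time at which $\int rk<\infty$. Implied constants in the lower bound for $F$ are absolute. Let
$$R:=r^{1+q},\qquad\nu(g):=\int R^2g\,dx,$$
so that $P=Rz^{1+q}$ and $r^q\rho=Rz$. Note that $\nu(z^\alpha)<\infty$ for $0\leq\alpha\leq2+2q$. Direct computation gives
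\begin{equation}\label{rR}
\begin{gathered}
r''=\kappa R(1-z+q\tau^2),\qquad\sqrt DR'=(1+q)\tau R,\\
\cL R=R\big((1+q)z-q-q(1+q)\tau^2\big).
\end{gathered}
\end{equation}
Testing $\cL r=\rho$ against $r^p\in\cH$ gives
\begin{equation}\label{constraint}
\nu(1+p\tau^2-z)=0.
\end{equation}

We first treat the pairing with $K$ in \eqref{F}. Apply \eqref{second} and \eqref{harnack} to $U=GK$. Since $q|\tau|\frac2{\sqrt3}\leq\frac23$,
$$\langle K,G\rho''\rangle=\int\rho U''\leq\tfrac53\kappa\langle K,G(Rz)\rangle-\kappa\int RzK.$$
Also $r''\leq\frac53\kappa R-\kappa Rz$. The inequality $(1+q)y-q\leq y^{1+q}$, with $y=\frac{3+q}{1+q}z$, gives
$$(3+q)z-q\leq\Big(\frac{3+q}{1+q}\Big)^{1+q}z^{1+q}\leq\Big(\frac73\Big)^{3/2}z^{1+q}\leq\frac{18}5z^{1+q}.$$
So by \eqref{rR} we have $G(Rz)+\frac12R=G(Rz+\frac12\cL R)\leq\frac95GP$. As $\frac53\cdot\frac95\kappa=\eta$, we conclude that
\begin{equation}\label{Kterm}
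\big\langle K,\eta GP-G\rho''-\tfrac12r''\big\rangle\geq\tfrac\eta2\int r^q\rho K.
\end{equation}

Completing the square, the first three terms of \eqref{F} sum to at least $-\frac16[B,B]$. The fourth is non-negative. Thus
\begin{equation}\label{FS}
F\geq\tfrac\eta2\int r^q\rho K+S_1+S_2,
\end{equation}
where
$$S_1:=-\tfrac16[B,B]+\tfrac{\eta^2}2\langle P,GP\rangle,\qquad S_2:=\big\langle P,\tfrac{1-\eta}2r''-\tfrac{1+\eta}2G\rho''\big\rangle.$$

To estimate these, write $GP=R+h$, and let $\ell$, $b$ be as in Lemma \ref{algebra}. By \eqref{rR} and \eqref{constraint}, $\|R\|^2=\nu(1+(1+q)^2\tau^2)=\nu(z+q^2\tau^2)$. Hence
$$\|h\|^2=\langle P,GP\rangle-2\nu(z^{1+q})+\nu(z+q^2\tau^2).$$
Since $\int rB^2=\nu(z^p)$, this says that
$$[B,B]=\nu(z^p)-\langle P,GP\rangle=q^2\nu(z\ell^2+\tau^2)-\|h\|^2.$$
Using $(1+3\eta^2)q^2=\eta^2b$, we obtain
\begin{equation}\label{S1}
S_1=\tfrac{\eta^2}6\nu\big(3z^p-bz\ell^2-b\tau^2\big)+\tfrac{1+3\eta^2}6\|h\|^2.
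\end{equation}

Next, \eqref{rR} and \eqref{second} with $U=GP$ give
\begin{align*}
\langle P,r''\rangle&=\kappa\nu\big(z^{1+q}(1-z+q\tau^2)\big),\\
\langle P,G\rho''\rangle&=\kappa\nu\big(z(1-z^{1+q}+q(1+q)\tau^2)\big)+\kappa\int Rz\big(h+q\tau\sqrt Dh'\big).
\end{align*}
Since $(1-\eta)q=\eta$, $(1+\eta)(1+q)=p$ and $\kappa=\eta/3$, it follows that
\begin{align*}
S_2={}&\tfrac{\eta^2}6\nu\Big(2z^{2+q}+z(\ell-2)+\tau^2\big(z^{1+q}-p(1+q)z\big)\Big)\\
&-\tfrac{\eta(1+\eta)}6\int Rz\big(h+q\tau\sqrt Dh'\big).
\end{align*}
By Cauchy--Schwarz and $3(1+\eta)^2\leq4(1+3\eta^2)$, the last term is bounded in magnitude by
$$\tfrac{\eta(1+\eta)}6\,\|h\|\,\nu\big(z^2(1+q^2\tau^2)\big)^{1/2}\leq\tfrac{1+3\eta^2}6\|h\|^2+\tfrac{\eta^2}{18}\nu\big(z^2(1+q^2\tau^2)\big).$$
We add \eqref{S1}, together with $\frac{\eta^2}6\cdot2p$ times the vanishing quantity \eqref{constraint}. The terms in $\|h\|^2$ cancel, and Lemma \ref{algebra} gives
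$$S_1+S_2\geq\tfrac{\eta^2}6\nu(\Phi_0+\tau^2\Phi_1)\geq\tfrac{\eta^2}{150}\nu(z^2).$$

Finally, \eqref{hardy} applied to $r^q\rho\in\cH$ yields
$$\nu(z^3)\leq\nu(z^2)+\int\big(q\tau Rz+\sqrt Dr^q\rho'\big)^2\leq\tfrac53\nu(z^2)+\tfrac{24}\eta\int r^q\rho K.$$
As $2\leq p+1\leq3$, we deduce from \eqref{FS} that
$$F\gtrsim\eta^2\nu(z^2+z^3)\geq\eta^2\nu(z^{p+1})=\eta^2\int|u|^{2p+2}\,dx.$$
The spacetime bound now follows from \eqref{Fbound}. Since $u\in L^\infty_tH^1_x$ and $u_t\in L^\infty_tH^{-2}_x$, the function $u$ is uniformly continuous on $[0,\infty)\times\R$. The spacetime bound therefore forces $\|u(t)\|_{L^\infty}\to0$.
\end{proof}

\subsection{Averaged decay for all powers}

For $p>2$ a cruder bound is enough for our purposes, and a constant $D$ provides it.

\begin{proposition}\label{decay}
For every $p>1$, every weak solution obeys
$$\int_0^T\|u(t)\|_{L^\infty}^{2p+6}\,dt\lesssim T^{1/2}\qquad(T\geq1).$$
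Consequently
\begin{equation}\label{dini}
\int_1^\infty\|u(t)\|_{L^\infty}^{p-1}\,\frac{dt}t<\infty,\qquad\lim_{T\to\infty}\frac1T\int_0^T\int_\R P\,dxdt=0.
\end{equation}
\end{proposition}

\begin{proof}
The $H^1$ bound implies that $|u(t)|\geq\frac12\|u(t)\|_{L^\infty}$ on an interval $J$ with $\|u(t)\|_{L^\infty}^2\lesssim|J|\leq1$. The case $p\leq2$ thus follows from Theorem \ref{morawetz}.

For $p>2$, take $D=L^2$ with $L\geq1$ constant. Then $G$ is convolution with $\frac1{2L}\exp(-|x|/L)$, and $\psi=Gm$, so \eqref{psit} holds. Moreover $G\rho''=r''=L^{-2}(r-\rho)=O(L^{-2})$ pointwise. By \eqref{AB}, $\langle K,GP\rangle\geq-[A,B]-O(L^{-2})$. So \eqref{F} gives
$$F\geq\tfrac32[A,A]+(2-\eta)[A,B]+\tfrac12[B,B]+\tfrac{\eta^2}2\langle P,GP\rangle-O(L^{-2}).$$
The first three terms have a non-negative sum, since $2-\eta<\sqrt3$. Also
$$\langle P,GP\rangle\gtrsim L^{-1}\Big(\int_JP\Big)^2\gtrsim L^{-1}\|u\|_{L^\infty}^{2p+6}.$$
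By \eqref{Fbound}, $\int_0^T\|u\|_{L^\infty}^{2p+6}\,dt\lesssim L+T/L$, and we choose $L=T^{1/2}$.

By H\"older's inequality, the average of $\|u(t)\|_{L^\infty}^{p-1}$ over $[0,T]$ is $O(T^{-(p-1)/(4p+12)})$. Summing over dyadic $T$, and using $\int P\leq M\|u\|_{L^\infty}^{p-1}$, we obtain \eqref{dini}.
\end{proof}

\begin{remark}\label{allweak}
An interval of length $M/(2\|u\|_{L^\infty}^2)$ carries at most half the mass, so
\begin{equation}\label{width}
\inf_{x_0}\int|x-x_0|\rho\,dx\geq\frac{M^2}{8\|u\|_{L^\infty}^2}.
\end{equation}
Proposition \ref{decay} therefore already gives \eqref{taodisp} for all $p>1$ and all non-zero weak solutions.
\end{remark}

\section{Proof of the dispersion estimate}\label{disp-sec}

We now prove Theorem \ref{main}. Implied constants in this section may depend on $u$. If the energy is not constant, then \eqref{noconc} is immediate from its monotonicity. We therefore assume that it is constant.

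Let $v:=6E/M$. From \eqref{ejk} we have
\begin{equation}\label{j6e}
j=6e+(4\eta-2)P,
\end{equation}
so \eqref{mlaw} and \eqref{dini} give
\begin{equation}\label{centre}
\int(x+vt)\rho(t,x)\,dx=o(t)\qquad(t\to\infty).
\end{equation}
We shall measure the spreading of $u$ about the line $x=-vt$. Choose a smooth function $\chi$ supported in $(-2v,-v/2)$ and equal to $1$ near $-v$. Define $a$ by
$$a''=\chi^2,\qquad a(-v)=a'(-v)=0.$$
Then $a$ is convex, $a'$ and $a-sa'$ are bounded and Lipschitz, and
\begin{equation}\label{asize}
\min(|s+v|^2,1)\lesssim a(s)\lesssim|s+v|.
\end{equation}
From now on $t\geq1$, $s:=x/t$, and $a$, $\chi$ are evaluated at $s$. Put
$$X(t):=t\int a\rho\,dx,\qquad Y(t):=\int(a-sa')\rho-6a'e\,dx.$$
By Lemma \ref{cons} these functions are locally absolutely continuous, and $Y$ is bounded. Using also \eqref{j6e}, we have for almost every $t$ that
\begin{align}
X'&=Y+(2-4\eta)\int a'P\,dx+O(t^{-2}),\label{Xprime}\\
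tY'&=\int\chi^2\big(6k+s(j+6e)+s^2\rho\big)\,dx+O(t^{-2}).\label{Yprime}
\end{align}
Set
$$Z:=3A+su,\qquad N(t):=\int\chi^2(Z^2+P)\,dx.$$

\begin{lemma}\label{Ymono}
There are $c_0>0$ and $t_0\geq1$ such that $tY'\geq c_0N-O(t^{-2})$ for almost every $t\geq t_0$.
\end{lemma}

\begin{proof}
Write $g_1\equiv g_2$ if $\int\chi^2(g_1-g_2)\,dx=O(t^{-2})$. Two integrations by parts show that $sK\equiv suA$ and $pVK\equiv AB$. Hence
$$9A^2+6sK+s^2\rho\equiv Z^2,\qquad sP\equiv ZB-3pVK.$$
The expression in parentheses in \eqref{Yprime} equals
$$9A^2+6sK+s^2\rho+3B^2+12pVK+2(2-\eta)sP.$$
As $s<0$ on the support of $\chi$, for any $\theta\in[0,\eta]$ this is equivalent to
\begin{equation}\label{form}
Z^2+2(2-\eta+\theta)ZB+3B^2+6(\eta-\theta)pVK+2\theta|s|P.
\end{equation}
If $p>2$ we take $\theta=\eta-\frac13>0$. Then on the support of $\chi$, \eqref{form} is at least
$$Z^2+\tfrac{10}3ZB+3B^2+\theta vP\geq\tfrac2{27}Z^2+\theta vP.$$
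If $p\leq2$ we take $\theta=\eta$. Then \eqref{form} is at least
$$\tfrac12Z^2-5B^2+\eta vP=\tfrac12Z^2+(\eta v-5V)P,$$
and $\|V(t)\|_{L^\infty}\to0$ by Theorem \ref{morawetz}.
\end{proof}

It follows that $Y(t)$ has a limit $Y_\infty$ as $t\to\infty$, and that
\begin{equation}\label{Yupper}
Y(t)\leq Y_\infty-c_0\int_t^\infty N(t')\,\frac{dt'}{t'}+O(t^{-2})\qquad(t\geq t_0).
\end{equation}
The main point is that the limit is strictly positive.

\begin{lemma}\label{positive}
We have $Y_\infty>0$.
\end{lemma}

\begin{proof}
Suppose that $Y_\infty\leq0$. Insert \eqref{Yupper} in \eqref{Xprime} and integrate from $t_0$ to $T\geq2t_0$. By Fubini's theorem, $N(t)$ appears with weight at least $c_0(t-t_0)/t$ for $t_0\leq t\leq T$. So
$$X(T)+\frac{c_0}2\int_{2t_0}^TN\,dt\leq O(1)+2\int_{2t_0}^T\int|a'|P\,dxdt.$$
Near $s=-v$ we have $\chi=1$ and $a'$ is small, while elsewhere $a$ is bounded below and $a'$ is bounded. Hence $2|a'|\leq\frac{c_0}4\chi^2+Ca$, and
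$$X(T)+\frac{c_0}4\int_{2t_0}^TN\,dt\leq O(1)+C\int_{2t_0}^T\|u(t)\|_{L^\infty}^{p-1}X(t)\,\frac{dt}t.$$
By \eqref{dini} and Gronwall's inequality,
\begin{equation}\label{trapped}
\sup_{t\geq 2t_0}X(t)<\infty,\qquad\int_{2t_0}^\infty N\,dt<\infty.
\end{equation}

These two bounds are incompatible, because of a form of the uncertainty principle. By the first bound and \eqref{asize}, there is a constant $C_0$ such that for large $t$ half of the mass lies in the interval $|x+vt|\leq C_0\sqrt t$. On this interval $\chi=1$ when $t$ is large, so
$$\sup_x\chi^2\rho\gtrsim t^{-1/2}.$$
On the other hand, $W:=3u_x^2-su^2$ obeys $W\geq\frac v2\rho$ on the support of $\chi$, and
$$\partial_xW=-2u_xZ-\rho/t.$$
Integrating $\partial_x(\chi^2W)$ and using the $H^1$ bound, we get
$$\sup_x\chi^2\rho\lesssim\|\partial_x(\chi^2W)\|_{L^1}\lesssim N(t)^{1/2}+t^{-1}.$$
Thus $N(t)\gtrsim1/t$ for almost every large $t$, contradicting \eqref{trapped}.
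\end{proof}

We can now prove \eqref{linear}. The upper bound is \eqref{upper}. By \eqref{Xprime} and \eqref{dini} we have $X(t)/t\to Y_\infty$. So Lemma \ref{positive} and \eqref{asize} give $\int|x+vt|\rho\,dx\gtrsim t$ for large $t$. For any $x_0$, \eqref{centre} shows that $M|x_0+vt|\leq\int|x-x_0|\rho\,dx+o(t)$, and hence
$$\int|x+vt|\rho\,dx\leq2\int|x-x_0|\rho\,dx+o(t),$$
uniformly in $x_0$. This proves the lower bound for large $t$. For bounded $t$ it follows from \eqref{width}.

To prove \eqref{noconc}, suppose that $\int_{|x-x_0|>\epsilon t}(\rho+e)\,dx\leq\epsilon$ for some $x_0$, $t$ and $\epsilon$, and let $s_0:=x_0/t$. Since $a-sa'$ and $a'$ are bounded and Lipschitz, and $6E=vM$,
$$Y(t)=M\big(a(s_0)-(s_0+v)a'(s_0)\big)+O(\epsilon).$$
By convexity the first term is at most $Ma(-v)=0$. This contradicts Lemma \ref{positive} when $\epsilon$ is small and $t$ is large. The proof of Theorem \ref{main} is complete.

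\section{The range of the monotonicity formula}

In this section we prove Theorem \ref{range}, so $1<p<\sqrt3$ and $2-\eta>\sqrt3$.

We begin with (ii). For $u(t)\in H^2$, put $[g_1,g_2]_0:=\int g_1g_2-M^{-1}\int ug_1\int ug_2$, which is a positive semi-definite form. Since $\int AB=p\int VK$, expanding \eqref{centres} gives
$$\frac{\Delta(u)}M=\tfrac32[A,A]_0+2[A,B]_0+\tfrac12[B,B]_0+\frac\eta M\Big(\int K+\frac\eta2\int P\Big)\int P.$$
The first three terms sum to at least $-\frac16\int B^2$, and $\int K+\frac\eta2\int P\geq\eta E$. Hence
$$\Delta(u)\geq\Big(\eta^2E-\tfrac16M\|u\|_{L^\infty}^{p-1}\Big)\int P.$$
By Theorem \ref{morawetz}, this is positive for large $t$.

We turn to (i). Let $\zeta\in C_c^\infty((0,1))$ be non-zero with $0\leq\zeta\leq1$, and write $I_\alpha:=\int\zeta^\alpha$. For parameters $\Lambda,\xi>0$, define
$$w_n(x):=\zeta(x/n)+\frac1n\Big(\frac{2\Lambda}{I_2}\Big)^{1/2}\zeta(-x/n^3)\cos(\xi x).$$
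The two summands have disjoint supports. As $n\to\infty$, the terms in $M$, $E$, $\int j$, $\int k$ that involve derivatives of the first summand are $o(n)$. So are the superquadratic terms in the second summand. Therefore
\begin{align*}
\lim_{n\to\infty}\frac{\Delta(w_n)}{n^2}={}&(\Lambda+I_2)\big(\tfrac32\xi^4\Lambda+\tfrac12I_{2p}\big)\\
&-\tfrac12\big(\xi^2\Lambda+(1-\eta)I_{p+1}\big)\big(3\xi^2\Lambda+(1+\eta)I_{p+1}\big).
\end{align*}
The terms in $\Lambda^2$ cancel, and the coefficient of $\Lambda$ is
$$\tfrac32\xi^4I_2-(2-\eta)\xi^2I_{p+1}+\tfrac12I_{2p}.$$
Take $\xi^2=(2-\eta)/3$. As $\zeta$ approaches the indicator function of $(0,1)$, this coefficient tends to $\frac16(3-(2-\eta)^2)<0$. Choosing first $\zeta$, then a large $\Lambda$, and then a large $n$, we obtain $w\in C_c^\infty$ with $\Delta(w)<0$.

Finally suppose $p>5/3$. Let $u_n$ be the approximate solutions from Lemma \ref{exist}, all with data $w$. Constants may now depend on $w$, but not on $n$. The function $H_n:=-u_n''+f_n(u_n)$ solves
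$$(\partial_t+\partial_{xxx})H_n=f_n'(u_n)H_n',\qquad|f_n'(u_n)|\lesssim|u_n|^{p-1}.$$
We use the energy and sharp Kato smoothing estimates \cite{kpv}, which on $[0,T]\times\R$ read
$$\|g\|_{L^\infty_tL^2_x}+\|g_x\|_{L^\infty_xL^2_t}\lesssim\|g(0)\|_{L^2}+\|g_t+g_{xxx}\|_{L^1_tL^2_x}.$$
With norms taken on $[0,T]\times\R$, let
$$\Theta(T):=\|u_n\|_{L^\infty_tH^2_x}+\|xu_n\|_{L^\infty_tL^2_x}+\|H_n'\|_{L^\infty_xL^2_t}.$$
The Gagliardo--Nirenberg inequality on unit intervals gives $|u_n|\lesssim\Theta\,(1+|x|)^{-3/4}$. Since $\frac32(p-1)>1$, it follows that
$$\|f_n'(u_n)H_n'\|_{L^1_tL^2_x}\leq T^{1/2}\|f_n'(u_n)\|_{L^2_xL^\infty_t}\|H_n'\|_{L^\infty_xL^2_t}\lesssim T^{1/2}\Theta^p.$$
The mass law and the identity $\int x(u_n')^2=-\int xu_nu_n''$ give $\partial_t\int x^2u_n^2\lesssim\Theta^2$. Hence $\Theta\lesssim1+T^{1/2}(\Theta+\Theta^p)$, and a continuity argument bounds $\Theta(T)$ for some $T>0$ independent of $n$. Duhamel's formula then gives
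$$\|H_n(t)-\exp(-t\partial_x^3)H_n(0)\|_{L^2}\lesssim t^{1/2}\qquad(0\leq t\leq T).$$

The limiting weak solution $u$ thus has $u\in L^\infty([0,T];H^2)$ and $xu\in L^\infty([0,T];L^2)$, and $H:=-u''+f(u)$ obeys the last estimate. As $u$ is continuous in $L^2$, we conclude that $u(t)\to w$ in $H^2$ as $t\to0$. After shrinking $T$, we have $\Delta(u(t))<0$ on $[0,T]$. On this interval $k$ and $|x|(\rho+e)$ are bounded in $L^1$. Testing \eqref{laws} against truncations of $1$ and $x$ therefore shows that the energy is constant and that \eqref{centres} holds there. So $\langle x\rangle_E-\langle x\rangle_M$ is strictly increasing on $[0,T]$, which proves Theorem \ref{range}.

\end{document}
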